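# A short proof of well-posedness for the Westervelt–Pennes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolić and Said-Houari proved that the Westervelt–Pennes model of ultrasonic heating is well posed on any finite time interval, for small pressure data and arbitrary temperature data. We give a short proof in the same function spaces. In the unknowns $(-\Delta p,p_{tt})$, the required higher regularity of the pressure is just the energy regularity of a linear parabolic system. One product lemma then controls all nonlinear terms, and one difference estimate gives both existence and Lipschitz dependence on the data. We also correct the uniqueness statement. It holds without restriction for causal heat sources, and under any prescribed temperature bound for general sources. A counterexample shows that this bound cannot be dropped.

## 1. Known results and statement

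Let $\Omega\subset\mathbb R^d$, $d\le3$, be a smooth bounded domain, and let $A=-\Delta$ with Dirichlet boundary conditions. Put

$$V_{-1}=H^{-1},\quad V_0=L^2,\quad V_1=H_0^1,\quad V_2=H^2\cap H_0^1,\quad V_3=\{u\in H^3:u,\Delta u\in H_0^1\}.$$

We use the norms $|u|_j=\|A^{j/2}u\|_{L^2}$, which are equivalent to the Sobolev norms by elliptic regularity. We abbreviate $L^2(0,T;V_1)$ to $L^2V_1$, $C([0,T];V_2)$ to $CV_2$, and so on.

After normalizing the heat equation, the Westervelt–Pennes system is

$$\begin{aligned}
p_{tt}+bAp_t+q(\Theta)Ap&=k(\Theta)(p^2)_{tt},\\
\Theta_t+\kappa A\Theta+\mu(\Theta-\Theta_a)&=Q(p_t),\\
(p,p_t,\Theta)|_{t=0}&=(p_0,p_1,\Theta_0)\in V_3\times V_2\times V_2 .
\end{aligned}\tag{1}$$

Here $b,\kappa,\mu,\Theta_a,\beta$ are positive constants, $q\in C^2(\mathbb R)$, $\inf q>0$, and $k=\beta/q$. As in [1], the source satisfies $Q(0)=0$ and

$$\begin{aligned}
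\|Q(u)-Q(v)\|_{L^2L^2}&\le C\big(\|u\|_{L^\infty L^\infty}+\|v\|_{L^\infty L^\infty}\big)\|u-v\|_{L^2L^2},\\
\|\partial_t(Q(u)-Q(v))\|_{L^2L^2}&\le C\big(\|u\|_{L^2L^\infty}\|u_t-v_t\|_{L^\infty L^2}+\|v_t\|_{L^\infty L^2}\|u-v\|_{L^2L^\infty}\big).
\end{aligned}\tag{2}$$

We call $Q$ *causal* if, for every $\tau$, the equality $u=v$ on $(0,\tau)$ implies $Q(u)=Q(v)$ on $(0,\tau)$. The source $Q(u)=cu^2$ is causal. The time average $Q(u)=c\int_0^Tu^2\,dt$ satisfies (2) but is not causal.

Let $Y=L^2V_1\cap H^1V_{-1}$ be the usual parabolic energy space. It is contained in $CV_0$. We use the Banach spaces $Y,X,Z$ with norms

$$\begin{aligned}
\|f\|_Y&=\|f\|_{L^2V_1}+\|f_t\|_{L^2V_{-1}}+\|f\|_{L^\infty V_0},\\
\|p\|_X&=\|p\|_{L^\infty V_3}+\|Ap_t\|_Y+\|p_{tt}\|_Y,\\
\|\Theta\|_Z&=\|\Theta\|_{CV_2}+\|\Theta_t\|_Y .
\end{aligned}$$

Writing out these norms shows that $X\times Z$ is the solution space $X_T=X_p\times X_\Theta$ of [1].

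The initial acoustic energy of [1] is

$$\mathcal E_0=\frac12\int_\Omega\Big(\alpha(p_1^2+p_2^2)+q(\Theta_0)\big(|\nabla p_0|^2+|\nabla p_1|^2+|\Delta p_0|^2\big)+b|\nabla\Delta p_0|^2\Big)dx .$$

Its definition presupposes that $\alpha=1-2k(\Theta_0)p_0$ is positive. The function $p_2$ is the value of $p_{tt}(0)$ dictated by the equation:

$$\alpha p_2+bAp_1+q(\Theta_0)Ap_0=2k(\Theta_0)p_1^2.\tag{3}$$

**Theorem 1.** *Let $T,R>0$. There is $\delta>0$ such that the following hold for all data with $|\Theta_0|_2\le R$ and $\mathcal E_0\le\delta$.*

*(a) Problem (1) has a solution $(p,\Theta)\in X\times Z$ with*

$$1-2k(\Theta)p\ge\tfrac12,\qquad \|p\|_X\le C(|p_0|_3+|p_1|_2),\qquad\|\Theta\|_Z\le C_0(1+|\Theta_0|_2),$$

*where $C_0$ does not depend on $R$.*

*(b) This solution is a Lipschitz function of the data, from $V_3\times V_2\times V_2$ to $X\times Z$.*

*(c) If $Q$ is causal, there is no other solution in $X\times Z$. For arbitrary $Q$, there is no other solution in $X\times Z$ whose temperature has $Z$-norm at most $R$.*

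For a given $\Theta_0$, we may take $R$ as large as we like, so the uniqueness class in (c) can be made to contain the solution in (a). Competing pressures are not assumed to be small.

**Theorem 2.** *There are coefficients and a non-causal $Q$, satisfying all hypotheses of [1], with the following property. For every $\delta>0$, there are data with $\Theta_0=0$ and $\mathcal E_0\le\delta$ for which (1) has two different solutions in $X\times Z$.*

### Relation to the original theorem

Theorem 1 is the main result of Nikolić and Said-Houari [1, Theorem 4.1]. We drop their polynomial growth assumption on $q''$. Their threshold is written $\delta(T)$, but it is chosen after $\Theta_0$ and, like ours, depends on $|\Theta_0|_2$, through the radius $R_2$ in their proof.

One assertion of [1] needs correction. Uniqueness is stated there in all of $X_T$, for every $Q$ satisfying (2). By Theorem 2, this is false if read literally. The concluding Gronwall argument of [1] needs estimates for $Q$ on subintervals $(0,t)$, which (2) does not provide. Part (c) proves the literal assertion for causal $Q$. For all other $Q$, it gives uniqueness in a class which, for $R\ge R_2$, contains the contraction ball of [1]. We do not decide whether the temperature bound is needed for the particular time-averaged sources.

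### Earlier proofs and what is new

The proof in [1] keeps a variable coefficient in front of $p_{tt}$. It uses a Galerkin scheme, four energy identities, further bootstrap estimates, and long term-by-term nonlinear estimates. Global solvability is studied in the sequel [2].

The shortest previous treatment of the model known to me is Wilke's [3]. It combines $L_p$–$L_q$ maximal regularity theory, including its non-autonomous version, with the implicit function theorem. It allows rougher data, other boundary conditions and $b=b(\Theta)$. However, it requires $Q$ to be of class $C^1$, and it does not give existence or continuous dependence in the higher-order space $X_T$.

The present proof needs only Sobolev embeddings, elliptic regularity, the contraction principle, and the textbook existence theorem for weak solutions of linear parabolic equations. It uses no lemma of [1] and no $L_p$–$L_q$ theory. There are two simplifications.

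* In the unknowns $(Ap,p_{tt})$, one coercivity inequality replaces all the higher-order energy estimates.
* Every term of the pressure equation lies in $Y$, and the factors $q(\Theta),k(\Theta),p,p_t$ all lie in one space of multipliers of $Y$.

As in [3], we treat all of $k(\Theta)(p^2)_{tt}$ as a perturbation. Studying damped wave equations by forms on a product space is a known idea; see Mugnolo [4]. Variants of the elementary inequalities (5) below also appear in [1].

Sections 2 and 3 contain the whole proof of Theorem 1. Section 4 proves Theorem 2 and is not needed for Theorem 1.

## 2. Three lemmas

We use the following standard result [5, Chapter 3], [6, Theorem 10.9].

**Lions' theorem.** *Let $\mathcal V\subset\mathcal H\subset\mathcal V'$ be a Gelfand triple of separable real Hilbert spaces. Let $\mathcal B(t):\mathcal V\to\mathcal V'$ be linear and weakly measurable in $t$, with*

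$$\|\mathcal B(t)\|\le K,\qquad\langle\mathcal B(t)U,U\rangle\ge\nu\|U\|_{\mathcal V}^2-K\|U\|_{\mathcal H}^2,\qquad\nu>0.$$

*For $F\in L^2\mathcal V'$ and $U_0\in\mathcal H$, the problem $U_t+\mathcal BU=F$, $U(0)=U_0$, has a unique solution in $L^2\mathcal V\cap H^1\mathcal V'\subset C\mathcal H$. It satisfies*

$$\|U\|_{L^2\mathcal V}+\|U_t\|_{L^2\mathcal V'}+\|U\|_{C\mathcal H}\le C(\nu,K,T)\big(\|U_0\|_{\mathcal H}+\|F\|_{L^2\mathcal V'}\big).$$

The estimate comes from testing with $U$ and applying Gronwall's inequality. It therefore holds with the same constant on every interval $(0,\tau)$ with $\tau\le T$. The constants in (4) and in Lemmas 1 and 2 below are likewise uniform in $\tau\le T$. This is why we included the supremum norm in $\|\cdot\|_Y$.

Let $M$ be the space with norm

$$\|a\|_M=\|a\|_{L^\infty W^{1,4}}+\|a_t\|_{L^\infty L^2}.$$

Since $d\le3$, we have $H^1\subset L^4$ and $H^2\subset W^{1,4}\subset L^\infty$. Hence, directly from the definitions,

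$$\|\Theta\|_M\le C\|\Theta\|_Z,\qquad\|p\|_M+\|p_t\|_M+\|Ap\|_Y+\|p_t\|_Y+\|p_{tt}\|_Y\le C\|p\|_X.\tag{4}$$

**Lemma 1 (products).** *We have*

$$\|af\|_Y\le C\|a\|_M\|f\|_Y,\qquad\|(uv)_{tt}\|_Y\le C\|u\|_X\|v\|_X.$$

*If $h\in C^2(\mathbb R)$, then $a\mapsto h(a)$ maps $M$ to $M$ and is bounded and Lipschitz on bounded sets.*

*Proof.* For functions of $x$ alone,

$$|af|_j\le C\|a\|_{W^{1,4}}|f|_j\quad(j=-1,0,1),\qquad|gf|_{-1}\le C|g|_0|f|_1.\tag{5}$$

The first inequality follows from Hölder's inequality for $j=0,1$, and by duality for $j=-1$. The second follows from $|\int gf\varphi|\le\|g\|_{L^2}\|f\|_{L^4}\|\varphi\|_{L^4}$.

Apply (5) at each time to $af$ and to $(af)_t=af_t+a_tf$. The product rule is valid because $C^1V_1$ is dense in $Y$. This proves the first estimate. The second follows from the first, from (4), and from $(uv)_{tt}=uv_{tt}+2u_tv_t+vu_{tt}$.

For the last claim, bounded subsets of $M$ are uniformly bounded, and $h,h'$ are Lipschitz on bounded intervals. Now use, for $\partial=\nabla$ and $\partial=\partial_t$,

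$$\partial\big(h(a)-h(\tilde a)\big)=h'(a)\,\partial(a-\tilde a)+\big(h'(a)-h'(\tilde a)\big)\partial\tilde a .$$

Boundedness follows by taking $\tilde a=0$. ∎

**Lemma 2 (pressure).** *Let $a\in M$, $f\in Y$ and $(p_0,p_1)\in V_3\times V_2$. The problem*

$$p_{tt}+bAp_t+aAp=f,\qquad(p,p_t)|_{t=0}=(p_0,p_1),\tag{6}$$

*has a unique solution $p\in X$. It satisfies $\|p\|_X\le C(|p_0|_3+|p_1|_2+\|f\|_Y)$, where $C$ depends on $a$ only through a bound for $\|a\|_M$.*

*Proof.* If $p\in X$ solves (6), put $z=Ap$ and $w=p_{tt}$. The equation and its time derivative read

$$bz_t+az+w=f,\qquad w_t+bAw+a_tz+az_t=f_t,\tag{7}$$

with $z(0)=Ap_0\in V_1$ and $w(0)=f(0)-a(0)Ap_0-bAp_1\in V_0$.

Use the first equation to eliminate $z_t$ from the second. Then (7) is equivalent to $U_t+\mathcal BU=F$, where $U=(z,w)$ and

$$\mathcal BU=\Big(\frac{az+w}b,\ \ bAw+a_tz-\frac{a(az+w)}b\Big),\qquad F=\Big(\frac fb,\ \ f_t-\frac{af}b\Big).$$

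Take

$$\mathcal V=V_1\times V_1,\qquad\mathcal H=V_1\times V_0,\qquad\mathcal V'=V_1\times V_{-1},$$

with the first components paired by the inner product of $V_1$. By (5), the operators $\mathcal B(t):\mathcal V\to\mathcal V'$ are uniformly bounded, $\|F\|_{L^2\mathcal V'}\le C\|f\|_Y$, and

$$\langle\mathcal BU,U\rangle\ge b|w|_1^2-C|z|_1|w|_1-C\|U\|_{\mathcal H}^2\ge\frac b2\|U\|_{\mathcal V}^2-C'\|U\|_{\mathcal H}^2.$$

Lions' theorem gives a unique solution $(z,w)\in H^1V_1\times Y$ of (7) with these initial values. In particular, (6) has at most one solution.

For existence, take this $(z,w)$ and put $p=A^{-1}z$. Differentiating the first equation in (7) and subtracting the second gives $z_{tt}=Aw$, that is, $p_{tt}=w$. The first equation is therefore (6). By Lemma 1 it also gives $bz_t=f-az-w\in Y$, and at $t=0$ it gives $p_t(0)=p_1$. Finally,

$$\|p\|_X=\|z\|_{L^\infty V_1}+\|z_t\|_Y+\|w\|_Y,$$

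so the bound follows from Lions' estimate and Lemma 1. ∎

**Lemma 3 (temperature).** *Let $L=\kappa A+\mu$, $g\in H^1V_0$ and $\Theta_0\in V_2$. The problem $\Theta_t+L\Theta=g$, $\Theta(0)=\Theta_0$, has a unique solution in $Z$, and $\|\Theta\|_Z\le C(|\Theta_0|_2+\|g\|_{H^1V_0})$.*

*Proof.* Lions' theorem in $V_1\subset V_0\subset V_{-1}$ gives uniqueness. It also gives $w\in Y$ with $w_t+Lw=g_t$ and $w(0)=g(0)-L\Theta_0$. Put $\Theta=\Theta_0+\int_0^tw$. Integrating in time yields $L\Theta=g-w\in CV_0$. Thus $\Theta$ solves the problem, lies in $CV_2$, and obeys the stated bound. ∎

## 3. Proof of Theorem 1

Let $r\in(0,1]$ be a small number, to be fixed by finitely many conditions below. Constants may depend on $T,R,\Omega$ and the coefficients, including $Q$, but not on $r$.

**Step 1: the data.** If $\mathcal E_0\le\delta\le1$, then $|p_0|_3+|p_1|_1+|\sqrt\alpha\,p_2|_0\le C\sqrt\delta$, and in particular $\alpha\le C$. Equation (3) then gives $|p_1|_2\le C\sqrt\delta$. So, once $r$ is fixed, we can choose $\delta$ such that

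$$|p_0|_3+|p_1|_2\le r^2 .$$

**Step 2: existence and Lipschitz dependence.** By (2), the map $Q:M\to H^1V_0$ is Lipschitz on bounded sets. For $v\in M$, let $S(\Theta_0,v)$ be the solution given by Lemma 3 with $g=\mu\Theta_a+Q(v)$. Then $S:V_2\times M\to Z$ is Lipschitz on bounded sets. For $v$ in a fixed bounded subset of $M$,

$$\|S(\Theta_0,v)\|_Z\le C_0(1+|\Theta_0|_2),\tag{8}$$

with $C_0$ independent of $R$.

Write $\mathbf d=(p_0,p_1,\Theta_0)$. Given $u\in X$ with $\|u\|_X\le r$, put $\Theta=S(\Theta_0,u_t)$. Let $p=\Phi_{\mathbf d}(u)$ be the solution of (6) with

$$a=q(\Theta),\qquad f=k(\Theta)(u^2)_{tt}.$$

The fixed points of $\Phi_{\mathbf d}$ correspond exactly to the solutions of (1) in $X\times Z$ with $\|p\|_X\le r$.

By (4), (8) and Lemma 1, the functions $q(\Theta)$ and $k(\Theta)$ are bounded in $M$. Lemmas 1 and 2 give

$$\|p\|_X\le C\big(|p_0|_3+|p_1|_2+\|u\|_X^2\big)\le2Cr^2.\tag{9}$$

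For small $r$, the map $\Phi_{\mathbf d}$ therefore sends the closed $r$-ball of $X$ into itself.

Let $\tilde{\mathbf d},\tilde u,\tilde\Theta,\tilde p$ be a second such collection. Then $p-\tilde p$ solves (6), with the differences of the initial values, with $a=q(\Theta)$, and with

$$f=\big(q(\tilde\Theta)-q(\Theta)\big)A\tilde p+\big(k(\Theta)-k(\tilde\Theta)\big)(\tilde u^2)_{tt}+k(\Theta)\big((u+\tilde u)(u-\tilde u)\big)_{tt}.$$

By Lemma 1, $\|f\|_Y\le Cr(\|\Theta-\tilde\Theta\|_Z+\|u-\tilde u\|_X)$. Lemma 2 and the Lipschitz property of $S$ now give

$$\|\Phi_{\mathbf d}(u)-\Phi_{\tilde{\mathbf d}}(\tilde u)\|_X\le C\|\mathbf d-\tilde{\mathbf d}\|_{V_3\times V_2\times V_2}+Cr\|u-\tilde u\|_X.\tag{10}$$

Take $r$ so small that $Cr\le\frac12$ in (9) and (10). With $\tilde{\mathbf d}=\mathbf d$, estimate (10) shows that $\Phi_{\mathbf d}$ is a contraction, so it has a unique fixed point in the ball. The norm bounds in (a) follow from (8) and from (9) with $u=p$. Also $|2k(\Theta)p|\le Cr\le\frac12$ for small $r$. This proves (a).

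Applying (10) to two fixed points and absorbing the last term shows that $p$ is a Lipschitz function of $\mathbf d$. Hence so is $\Theta=S(\Theta_0,p_t)$. This proves (b).

**Step 3: uniqueness.** Let $(p,\Theta)\in X\times Z$ be any solution with data $\mathbf d$. Assume that $Q$ is causal or that $\|\Theta\|_Z\le R$. By Step 2, it suffices to show that $\|p\|_X\le r$.

Let $n(\tau)$ be the $X$-norm of $p$ on $(0,\tau)$. This function is continuous, because $p\in CV_3$ and $Ap_t,p_{tt}\in CV_0$. The equation at $t=0$ is (3), and $\alpha\ge\frac12$ for small $r$. Therefore

$$n(0+)=|p_0|_3+|p_1|_2+|p_2|_0\le Cr^2<r.$$

Suppose that $n(\tau)=r$ for some $\tau\le T$. We claim that the $M$-norm of $\Theta$ on $(0,\tau)$ is at most $C$. This is clear if $\|\Theta\|_Z\le R$. If $Q$ is causal, put $v(t)=p_t(\min\{t,\tau\})$. Then $\|v\|_M\le Cn(\tau)\le C$, and $\Theta=S(\Theta_0,v)$ on $(0,\tau)$, so the claim follows from (8).

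Lemmas 1 and 2 on $(0,\tau)$ now give, as in (9),

$$r=n(\tau)\le C\big(r^2+n(\tau)^2\big)=2Cr^2,$$

with $C$ independent of $\tau$ and of the solution. This is impossible for small $r$. Hence $n(T)<r$, which proves (c). ∎

## 4. Proof of Theorem 2

We write down pressures with tiny initial data that change abruptly just before time $T$. We then solve the pressure equation algebraically for the temperature. Finally, we build one source $Q$ that produces all these temperatures.

Take $\Omega=(0,\pi)$, $T=1$, $b=5$ and $\kappa=\mu=\Theta_a=\beta=1$. Let $q$ be smooth and positive, constant on $(-\infty,-1]$, and equal to $6(1+\theta)^{15}$ for $\theta\ge-\frac12$. Then $\inf q>0$ and $q''$ has polynomial growth, as required in [1].

The function $y(t)=2e^{-2t}-e^{-3t}$ satisfies, on $[0,1]$,

$$0<y\le1,\qquad y''+5y'+6y=0,\qquad y(0)=1,\qquad y'(0)=-1,\qquad(y^2)''(0)=0.$$

**The pressures.** Let $N$ range over all sufficiently large powers of $2$. Constants below do not depend on $N$. Put

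$$\eta=N^{-8},\qquad s=\sin x,\qquad\sigma=\Big(\frac{t-1+\eta}\eta\Big)_+,\qquad\omega=N\sigma s,\qquad\rho=240-256s^2,$$

and define

$$p_N=N^{-1}sP,\qquad P=y-N^{-1}\sigma^{17}s^{15}.$$

Since $(s^{16})''=s^{14}\rho$, we have $Ap_N=N^{-1}sG$, where $G=y+N^{-1}\sigma^{17}s^{13}\rho$. In particular, $p_N\in X$.

The pressure equation for $p_N$ holds if $a=q(\Theta)$ satisfies $Ga^2-Ba-E=0$, where

$$\begin{aligned}
B&=-P_{tt}-5G_t=6y+272\,\omega^{15}-85N^{-6}\sigma^3\rho\,\omega^{13},\\
E&=\frac sN(P^2)_{tt}=\frac{2s}N\Big[Py''+(y')^2+\omega^{15}\big(289N^{-1}\sigma^{17}s^{15}-34N^{-8}\sigma y'-272P\big)\Big].
\end{aligned}$$

**The temperatures.** Let $D=1+\omega^{15}$. Uniformly on $[0,1]\times[0,\pi]$,

$$G=y+O(N^{-1}),\qquad 6y-O(N^{-6})\le B/D\le C,\qquad E/D=O(N^{-1}).$$

For large $N$ we may therefore define

$$a_N=\frac{B+\sqrt{B^2+4GE}}{2G},\qquad\Theta_N=(a_N/6)^{1/15}-1,$$

and we have $1\le a_N/D\le C$. Hence $\Theta_N>-\frac12$ and $q(\Theta_N)=a_N$, so $(p_N,\Theta_N)$ satisfies the pressure equation.

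If $t=0$ or $x\in\{0,\pi\}$, then $(G,B,E)=(y,6y,0)$, and so $\Theta_N=0$. Moreover, $\Theta_N$ is $C^3$ on the closed rectangle. Thus $\Theta_N\in Z$ and $\Theta_N(0)=0$. The heat source needed to produce it is

$$g_N=\partial_t\Theta_N+A\Theta_N+\Theta_N-1.$$

To estimate $g_N$, call a family $F_N$ *tame* if, on the strip $1-\eta<t<1$,

$$|\partial_t^i\partial_x^jF_N|\le C_{ij}(N/\eta)^iN^j\qquad\text{for all }i,j\ge0.$$

Sums and products of tame families are tame. So are real powers of a tame family that is bounded below by a positive constant. The families $y,y',y'',s,\sigma$ are tame.

All derivatives of $\omega$ of positive order obey the tame bounds. By the chain rule, $\omega^m/D$ is tame for integers $0\le m\le15$, and so is $D^{1/15}/N$. The formulas above then show, in turn, that $G$, $B/D$, $E/D$, $a_N/D$ and $\Theta_N/N$ are tame.

Consequently $|g_N|+\eta|\partial_tg_N|\le CN^3/\eta$ on the strip, which has width $\eta$. Outside the strip $\sigma=0$, and $g_N$ and $\partial_tg_N$ are uniformly bounded. Therefore

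$$\|g_N\|_{L^2L^2}+\eta\|\partial_tg_N\|_{L^2L^2}\le CN^3\eta^{-1/2}.\tag{11}$$

**The source.** Choose $\zeta\in L^2(0,\pi)$ with $\int\zeta s\,dx=0$ and $\int\zeta s^{16}dx=1$. Choose $\psi\in C_c^\infty(-\frac12,\frac12)$ orthogonal to all polynomials of degree at most $16$, with $\int\psi(\xi)\xi_+^{16}d\xi=-\frac1{17}$. A suitable multiple of $\varphi^{(17)}$ will do, where $\varphi$ is a test function on this interval with $\varphi(0)\ne0$. Define

$$\ell_N(u)=N^2\int_0^1\!\!\int_0^\pi u(t,x)\,\psi\Big(\frac{t-1+\eta}\eta\Big)\zeta(x)\,dx\,dt.$$

Since $\int\partial_tp_N\,\zeta\,dx=-17N^{-2}\eta^{-1}\sigma^{16}$, we have $\ell_N(\partial_tp_N)=1$. For $N'\ne N$, the function $\sigma^{16}$ belonging to $N'$ is a polynomial of degree at most $16$ on $(1-\frac32\eta,\,1-\frac12\eta)$. Hence $\ell_N(\partial_tp_{N'})=0$.

Hölder's inequality, together with $\int\psi=0$ for the last bound, gives

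$$|\ell_N(u)|\le CN^2\min\big\{\eta^{1/2}\|u\|_{L^2L^2},\ \eta\|u\|_{L^\infty L^\infty},\ \eta^2\|u_t\|_{L^\infty L^2}\big\}.\tag{12}$$

Now set

$$Q(u)=\sum_N\ell_N(u)^2g_N.$$

We have $\ell_N(u)^2-\ell_N(v)^2=\ell_N(u)\ell_N(u-v)+\ell_N(v)\ell_N(u-v)$. By (11) and (12), the $N$-th summand satisfies the two inequalities in (2) with the respective constants

$$CN^4\eta^{3/2}\cdot N^3\eta^{-1/2}\qquad\text{and}\qquad CN^4\eta^{5/2}\cdot N^3\eta^{-3/2}.$$

Both equal $CN^7\eta=C/N$, which is summable over powers of $2$. Thus $Q$ is well defined, $Q(0)=0$, and (2) holds. By construction, $Q(\partial_tp_N)=g_N$.

**Conclusion.** The pair $(p_N,\Theta_N)\in X\times Z$ solves (1) with data $(N^{-1}\sin x,\,-N^{-1}\sin x,\,0)$, whose energy is $O(N^{-2})$. For large $N$, Theorem 1(a) gives a solution with the same data and $\|p\|_X=O(N^{-1})$. On the other hand,

$$\partial_tp_N(1)=N^{-1}y'(1)\sin x-17N^6\sin^{16}x,$$

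so $\|p_N\|_X\to\infty$. The two solutions differ for all large $N$. By Theorem 1(c), $Q$ is not causal. ∎

## References

[1] V. Nikolić and B. Said-Houari, *Local well-posedness of a coupled Westervelt–Pennes model of nonlinear ultrasonic heating*, Nonlinearity 35 (2022), 5749–5780. Statements and numbering refer to the preprint arXiv:2108.06999.

[2] V. Nikolić and B. Said-Houari, *The Westervelt–Pennes model of nonlinear thermoacoustics: Global solvability and asymptotic behavior*, J. Differential Equations 336 (2022), 628–653.

[3] M. Wilke, *$L_p$-$L_q$-theory for a quasilinear non-isothermal Westervelt equation*, arXiv:2204.09630.

[4] D. Mugnolo, *A variational approach to strongly damped wave equations*, arXiv:0903.2599.

[5] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications*, Vol. I, Springer, 1972.

[6] H. Brezis, *Functional Analysis, Sobolev Spaces and Partial Differential Equations*, Springer, 2011.
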